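\documentclass[amsmath,amssymb,12pt,tightenlines,nofootinbib]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Es}{\mathsf{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cav}[1]{\langle #1\rangle_{\circ}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Dynamics of asymmetric kinetic Ising systems to accuracy $1/N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The parallel dynamics of a single instance of the fully connected kinetic Ising model is analyzed for Gaussian couplings of any degree of symmetry, any positive temperature and arbitrary time-dependent fields. Two prediction schemes are constructed, and their errors are bounded rigorously on every fixed time interval. The first gives all equal-time and time-delayed correlations of $N$ spins with root-mean-squared error $O(1/N)$. It extends to transient and driven dynamics a formula recently derived for stationary networks. The second feeds these correlations back into the single-spin dynamics and predicts the local magnetizations with error $O(1/N)$. Explicit examples show that the corresponding error is of order $N^{-1/2}$ for the extended Plefka expansion, and of order one for the improved mean-field theory of Huang and Kabashima.
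\end{abstract}

\maketitle

\section{Introduction}

Kinetic Ising systems with asymmetric couplings are a standard model of networks out of equilibrium. Their disorder-averaged dynamics reduces to that of one spin subject to colored noise and a retarded self-interaction~\cite{CS,EO}, a reduction that has been proved for several spin-glass dynamics~\cite{rigDMFT}. Prediction and network reconstruction require more, namely the magnetization of each spin and the correlation of each pair for one given coupling matrix. Weak-coupling expansions address this problem in Refs.~\cite{RH,AMS}. For fully asymmetric couplings, M\'ezard and Sakellariou~\cite{MS} obtained equations valid at any coupling strength. Huang and Kabashima~\cite{HK} refined them in two separate ways, by keeping the cross correlations in the variance of the local field, and by adding one step of memory for partially asymmetric couplings (see also Ref.~\cite{MSaad}). The extended Plefka expansion~\cite{BBOR} later included the whole memory, but without cross correlations.

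Pair correlations have recently been understood in stationary neural networks. Shen and Hu~\cite{SH} proposed that the covariance matrix of a nonlinear random network equals that of an effective linear one, and Clark~\cite{Clark} and Wakhloo~\cite{W} derived this for independent couplings. Wakhloo and Mizera~\cite{WM} extended it to stochastic units and partially symmetric couplings. These cavity and diagrammatic calculations assume a stationary state, and they determine single-site quantities up to errors of order $N^{-1/2}$.

Here we go further in two respects. First, we derive the correlation formula for arbitrary transient and driven dynamics and prove that its error per entry is $O(1/N)$. Neither weak correlations nor Gaussian cavity fields are assumed; both are proved. Second, we combine the whole memory with the cross correlations. This captures the complete $N^{-1/2}$ correction to the single-spin statistics and lowers the error of the magnetizations to $O(1/N)$. To our knowledge no earlier theory, heuristic or rigorous, reaches this accuracy for partially asymmetric couplings. Both schemes need only the couplings, the fields and the initial magnetizations.

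Section~\ref{sec_model} defines the model. Section~\ref{sec_cav} establishes two cavity identities on which everything else rests. The correlations are obtained in Sec.~\ref{sec_corr} and the corrected magnetizations in Sec.~\ref{sec_imp}, and each of these two sections closes with an analytic comparison with earlier methods. A summary follows.

\section{Kinetic Ising model with arbitrary asymmetry}
\label{sec_model}

We follow spins $s_i(t)=\pm1$, $i=1,\ldots,N$, over the times $t=0,\ldots,T$. A symbol without its time argument, such as $s_i$, denotes the column vector of the whole history. The local field is $h_i=\theta_i+\sum_jJ_{ij}s_j$, and a trajectory has probability $\prod_ip_i(s_i|h_i)$, where
\begin{equation}\label{path}
p_i(\sigma|h)=\frac{1+m_i(0)\sigma(0)}{2}\prod_{t=0}^{T-1}\frac{e^{\beta\sigma(t+1)h(t)}}{2\cosh\beta h(t)} .
\end{equation}
Here $0<\beta<\infty$. The fields $\theta_i(t)$ and the initial magnetizations $m_i(0)\in[-1,1]$ are arbitrary but independent of the couplings. We set $J_{ii}=0$ and draw the pairs $(J_{ij},J_{ji})$ independently from a centered Gaussian law with
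\begin{equation}
\E J_{ij}^2=1/N,\qquad \E J_{ij}J_{ji}=\eta/N,\qquad -1\le\eta\le1 .
\end{equation}
The asymmetry degree $k$ of Ref.~\cite{HK} corresponds to $\eta=(1-k^2)/(1+k^2)$. The symbol $\E$ averages over couplings, while $\av{\cdot}$, $\Var$ and $\Cov$ refer to trajectories at fixed couplings.

The first and second derivatives of $\ln p_i$ with respect to $h_i(t)$ are $e_i(t)$ and $-v_i(t)$, where
\begin{equation}
e_i(t)=\beta[s_i(t+1)-\tanh\beta h_i(t)],\qquad v_i(t)=\beta^2[1-\tanh^2\beta h_i(t)]
\end{equation}
for $t<T$, and $e_i(T)=v_i(T)=0$. Given the spins up to time $t$, the $e_i(t)$ are independent, with mean zero and variance $v_i(t)$. We wish to predict
\begin{equation}
m_i=\av{s_i},\qquad C_{ij}=\av{s_is_j^\top}-m_im_j^\top,\qquad
G_{ij}=\frac{\partial m_i}{\partial\theta_j}=\av{s_ie_j^\top}.
\end{equation}
Each block $C_{ij}$ or $G_{ij}$ is a matrix in time, and $G_{ij}$ is strictly lower triangular. We write $\tr C=\sum_iC_{ii}$ for the trace over sites only. The equal-time and time-delayed correlations of Ref.~\cite{HK} are $C(t,t)$ and $D(t)=C(t+1,t)$. As in that work, $\Delta_m$, $\Delta_C$ and $\Delta_D$ are root-mean-squared errors over the $N$ sites or the $N^2$ pairs at a given time. We measure them against the exact values.

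Throughout, $K$ denotes constants that depend only on $\beta$ and $T$. The operator norm is $\|\cdot\|$, and $|\cdot|$ is the Euclidean (Frobenius) norm over \emph{all} free indices, site indices included. By standard Gaussian estimates~\cite{BLM,AGZ}, the moments of $\|J\|$ are bounded, and the event
\begin{equation}
\cG=\Big\{\|J\|\le4,\ \ \sum_kJ_{ki}^4\le4/N\ \text{for all }i\Big\}
\end{equation}
fails with a probability smaller than any power of $1/N$. We write
\begin{equation}
X=\cO(\epsilon)\qquad\text{if}\qquad\E\big[\mathbf 1_\cG|X|^2\big]\le K\epsilon^2 .
\end{equation}
All observables and predictions below are bounded by polynomials in $N$ and $\|J\|$, so the factor $\mathbf 1_\cG$ can be dropped from the final bounds. The derivations remain valid if the number of spins is smaller than the $N$ used in the normalizations.

\section{Cavity description of a single spin}
\label{sec_cav}

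\emph{Variance bounds.} Let $\nabla_{jt}f$ be the change of a function of the trajectory when the single variable $s_j(t)$ is flipped. We first show that, for every matrix with $\|J\|\le4$,
\begin{equation}\label{poinc}
\Var f\le K\av{|\nabla f|^2}.
\end{equation}
Fix the spins up to time $t-1$, and let $\av{\cdot}_t$ and $\Var_t$ refer to the next update. Put $\omega_k=\tanh\beta h_k(t-1)$ and $d_{kj}=-2\beta J_{kj}s_j(t-1)$. Flipping $s_j(t-1)$ multiplies the transition probability by
\begin{equation}
L_j=\prod_k\Big[1+B_{kj}\frac{s_k(t)-\omega_k}{\sqrt{1-\omega_k^2}}\Big],\qquad
B_{kj}=\frac{\sqrt{1-\omega_k^2}\,\tanh d_{kj}}{1+\omega_k\tanh d_{kj}} .
\end{equation}
Since $|d_{kj}|\le8\beta$, we have $|B_{kj}-\sqrt{1-\omega_k^2}\,d_{kj}|\le KJ_{kj}^2$. A matrix with entries bounded by $J_{kj}^2$ has absolute row and column sums at most $16$, and hence norm at most $16$. Therefore $\|B\|\le K$. Products of the normalized variables in $L_j$ over different sets of sites are orthonormal. For any $a\in\mathbb R^N$, with $\mathbf n_j$ the unit vectors, this gives
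\begin{align}
\Big\langle\Big[\sum_ja_j(L_j-1)\Big]^2\Big\rangle_t
&=\sum_{S\ne\emptyset}\Big[\sum_ja_j\prod_{k\in S}B_{kj}\Big]^2\nonumber\\
&\le\sum_{n\ge1}\frac1{n!}\Big|B^{\otimes n}\sum_ja_j\mathbf n_j^{\otimes n}\Big|^2\le e^{\|B\|^2}|a|^2 .
\end{align}
Thus $\av{L_j^2}_t\le K$ and, by duality, $\sum_j\av{(L_j-1)f}_t^2\le K\Var_tf$.

Now set $f_T=f$ and $f_{t-1}=\av{f_t}_t$. Flips at times before $t-1$ commute with $\av{\cdot}_t$, while
\begin{equation}
\nabla_{j,t-1}f_{t-1}=\av{L_j\nabla_{j,t-1}f_t}_t+\av{(L_j-1)f_t}_t .
\end{equation}
Each update, like the initial law, is a product measure, so the Efron--Stein inequality~\cite{BLM} gives $\Var_tf_t\le\av{|\nabla f_t|^2}_t$. It follows that $|\nabla f_{t-1}|^2\le K\av{|\nabla f_t|^2}_t$. Iterating this bound in $\Var f=\sum_t\av{\Var_tf_t}$ proves Eq.~(\ref{poinc}).

Call a vector $X=(X_k)$ of functions of the trajectory \emph{regular} if, on every trajectory, $|X_k|\le K$ and the matrix $(\nabla_{jt}X_k)$ has operator norm at most $K$. The expansion used for $B$ shows that $s(t)$, $e(t)$ and $v(t)$ are regular. So are their entrywise products, by the discrete product rule and the inequality $\|P\circ Q\|\le\|P\|\|Q\|$ for entrywise matrix products.

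Let $X,Y$ be regular and write $\tilde X=X-\av X$. Equation~(\ref{poinc}) gives $\Var(a\cdot X)\le K|a|^2$, and hence $\|\av{\tilde X\tilde Y^\top}\|\le K$. In particular $\|C\|,\|G\|\le K$. For $f=\tilde X^\top Q\tilde Y$ with a fixed matrix $Q$, the product rule gives $|\nabla f|^2\le K(|Q\tilde Y|^2+|Q^\top\tilde X|^2+|Q|^2)$, so that $\Var f\le K|Q|^2$. By duality, and by taking $Q=I$, we obtain for every function $g$
\begin{subequations}
\begin{align}
|\av{\tilde Xg}|^2&\le K\av{|g|^2},\label{ba}\\
|\av{\tilde X\tilde Y^\top g}-\av{\tilde X\tilde Y^\top}\av g|^2&\le K\av{|g|^2},\label{bb}\\
\Var(\tilde X\cdot\tilde Y)&\le KN.\label{bc}
\end{align}
\end{subequations}

\emph{Cavity fields.} Remove spin $i$ and mark the quantities of the remaining system by a circle. From now on a tilde means subtraction of the cavity average. We condition on cavity couplings of norm at most $4$, as is the case on $\cG$, and let $\E'$ average over $x_k=J_{ik}$ and $z_k=J_{ki}$. Following Ref.~\cite{HK}, we introduce the incoming field and the backaction field,
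\begin{equation}
u=\sum_kx_k\tilde s_k,\qquad\phi=\sum_kz_ke_k^\circ,\qquad w=(u,\phi).
\end{equation}
Their covariance at fixed $x,z$ is
\begin{equation}\label{Sigma}
\Sigma=\cav{ww^\top}=\begin{pmatrix}V^\circ&\Lambda^\circ\\ \Lambda^{\circ\top}&\Omega\end{pmatrix},\qquad
V^\circ=\sum_{k,l}x_kC^\circ_{kl}x_l,\quad\Lambda^\circ=\sum_{k,l}x_kG^\circ_{kl}z_l ,
\end{equation}
where $\Omega$ is diagonal with entries $\sum_kz_k^2\cav{v_k^\circ(t)}$.

Let $W$ be a centered Gaussian vector of covariance $\Sigma$, with expectation $\Es$. Let $f$ be a smooth function such that $f$ and each of its derivatives are bounded by a constant times $\exp(2\sum_a|w_a|)$. It may depend on $x,z$, provided these constants do not. We claim that, for regular $X$,
\begin{subequations}\label{clt}
\begin{align}
\cav{f(w)}&=\Es f(W)+\cO(N^{-1}),\label{clta}\\
\cav{\tilde Xf(w)}&=\cav{\tilde Xw^\top}\,\Es\nabla f(W)+\cO(N^{-1/2}).\label{cltb}
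\end{align}
\end{subequations}
The error in Eq.~(\ref{cltb}) refers to the norm of the whole vector, so it amounts to $1/N$ per site.

Take first $f=e^{\lambda\cdot w}$ with complex $\lambda$ and $|\mathrm{Re}\,\lambda_a|\le3$. We write $\lesssim$ for an inequality up to $K$ times a fixed power of $1+|\lambda|$. For a fixed trajectory, $w$ is Gaussian under $\E'$, with a bounded covariance $S$. Hence $\E'f=e^{\lambda^\top S\lambda/2}$ and $\E'|f|^2\le K$. The entries of $S$ are multiples of overlaps $\tilde X\cdot\tilde Y/N$, so Eq.~(\ref{bc}) gives $\cav{|S-\bar S|^2}\le K/N$, where $\bar S=\cav S=\E'\Sigma$. With $\kappa=e^{\lambda^\top\bar S\lambda/2}$, Taylor expansion to first and to second order yields
\begin{equation}\label{means}
\cav{|\E'f-\kappa|^2}\lesssim N^{-1},\qquad|\cav{\E'f}-\kappa|\lesssim N^{-1}.
\end{equation}
We now apply three times the Gaussian Poincar\'e inequality~\cite{BLM}, which here reads $\E'|H-\E'H|^2\le(2/N)\E'|\partial H|^2$ with $\partial$ the gradient in $(x,z)$. The two halves of $\xi=\partial(\lambda\cdot w)$ are linear combinations of centered regular vectors. The three functions and their gradients are
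\begin{equation}
\begin{aligned}
H_0&=\cav f-\kappa,&\partial H_0&=\cav{\xi f},\\
H_1&=\cav{\tilde X(f-\kappa\,\lambda\cdot w)},&\partial H_1&=\cav{\tilde X\xi^\top(f-\kappa)},\\
H_2&=H_0-\tfrac12\kappa\,\lambda^\top(\Sigma-\bar S)\lambda,\qquad&\partial H_2&=\cav{\xi(f-\kappa\,\lambda\cdot w)}.
\end{aligned}
\end{equation}
By Eqs.~(\ref{means}) and (\ref{ba}), their means satisfy $|\E'H_0|=|\E'H_2|\lesssim N^{-1}$ and $|\E'H_1|^2\lesssim N^{-1}$. Equation~(\ref{ba}) gives $\E'|\partial H_0|^2\lesssim1$, so $\E'|H_0|^2\lesssim N^{-1}$. Equation~(\ref{bb}) then gives $\E'|\partial H_1|^2\lesssim N\E'|H_0|^2+1\lesssim1$, so $\E'|H_1|^2\lesssim N^{-1}$. Finally, $\partial H_2$ is of the same form as $H_1$, so $\E'|H_2|^2\lesssim N^{-2}$.

The entries of $\Sigma-\bar S$ are centered quadratic forms in $(x,z)$ whose matrices have Frobenius norm at most $K\sqrt N$. Thus
\begin{equation}\label{quad}
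\E'|\Sigma-\bar S|^4\le KN^{-2}.
\end{equation}
On $\cG$, both $\Sigma$ and $\cav{\tilde Xw^\top}$ have bounded norm. We may therefore replace $\kappa[1+\frac12\lambda^\top(\Sigma-\bar S)\lambda]$ in $H_2$, and $\kappa$ in $H_1$, by $e^{\lambda^\top\Sigma\lambda/2}$. This proves Eqs.~(\ref{clt}) for exponentials, with constants polynomial in $\lambda$.

For general $f$, all derivatives of $f(w)/\prod_a\cosh3w_a$ are integrable. Fourier inversion represents $f$ as a superposition of exponentials with $\mathrm{Re}\,\lambda_a=\pm3$. The coefficients are bounded by a nonrandom function that decays faster than any power of $|\lambda|$. Minkowski's inequality completes the proof of Eqs.~(\ref{clt}).

\emph{Restoring the spin.} Write $\sigma=s_i$ and $b^\circ=\theta_i+\sum_kx_km_k^\circ$. Every observable $\mathcal A$ satisfies exactly
\begin{equation}\label{attach}
\av{\mathcal A}=\sum_\sigma\cav{\mathcal A\,p_i(\sigma|b^\circ+u)L_\sigma},\qquad
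L_\sigma=\prod_{k\ne i}\frac{p_k(s_k|h_k^\circ+z_k\sigma)}{p_k(s_k|h_k^\circ)} .
\end{equation}
Concavity of $\ln p_k$ gives $L_\sigma\le e^{\sigma\cdot\phi}$. On $\cG$, Hoeffding's lemma applied to one update at a time gives $\cav{e^{2\sigma\cdot\phi}}\le K$. Then Eq.~(\ref{ba}) implies
\begin{equation}\label{shift}
\sum_{k\ne i}|m_k-m_k^\circ|^2\le K\quad\text{on }\cG .
\end{equation}
Expanding to third order and using $\sigma(t)^2=1$, we find
\begin{equation}\label{logL}
\ln L_\sigma=\sigma\cdot\phi-\tfrac12\sigma^\top\Omega\sigma-\tfrac12\rho+r,\qquad\rho=\sum_{k,t}z_k^2\tilde v_k^\circ(t).
\end{equation}
Here $r$ is a sum of the $z_k^3$ with bounded coefficients independent of $x,z$, plus a remainder at most $K\sum_kz_k^4$. Both $\rho$ and $r$ are bounded on $\cG$. For a fixed trajectory, the $L^8$ norms under $\E'$ of $r$ and $\rho$ are at most $K/N$ and $|\E'\rho|+KN^{-1/2}$, by the moment bounds for sums of independent variables. Moreover $\cav{(\E'\rho)^2}\le K/N$, because $v^\circ(t)$ is regular.

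Put $U=u-\Lambda^\circ\sigma$ and $\Phi=\phi-\Omega\sigma$. Let $g(\sigma,U,\Phi)$ be a smooth function that grows at most polynomially together with its derivatives, uniformly on $\cG$. Then Eqs.~(\ref{clt}) apply to
\begin{equation}
f_\sigma(w)=g\,p_i(\sigma|b^\circ+u)\,e^{\sigma\cdot\phi-\sigma^\top\Omega\sigma/2}.
\end{equation}
We insert Eq.~(\ref{logL}) in Eq.~(\ref{attach}) and use $|e^{-\rho/2+r}-1+\rho/2|\le K(\rho^2+|r|)$. H\"older's inequality for $\E'$ at fixed trajectory, together with Eq.~(\ref{ba}), gives
\begin{equation}
\av g=\sum_\sigma\cav{f_\sigma(1-\tfrac12\rho)}+\cO(N^{-1}),\qquad
\av{\tilde Xg}=\sum_\sigma\cav{\tilde Xf_\sigma}+\cO(N^{-1/2}).
\end{equation}
The term with $\rho$ is itself $\cO(N^{-1})$. To see this, apply Eq.~(\ref{cltb}) to $X=v^\circ(t)$ and take the scalar product with $(z_k^2)$, whose norm is at most $2N^{-1/2}$ on $\cG$. Up to $\cO(N^{-1})$, there remain bounded multiples of cubic forms $\sum_kz_k^2(Qx)_k$ and $\sum_kz_k^2(Qz)_k$, where $\|Q\|\le K$ and $Q$ is independent of $x,z$. These forms have mean zero and mean squared gradient at most $K/N$. By the Gaussian Poincar\'e inequality they are $\cO(N^{-1})$.

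The exponential factor in $f_\sigma$ shifts the mean of $W$ to $(\Lambda^\circ\sigma,\Omega\sigma)$. We thus arrive at an effective process, with expectation $\Es_i$, in which $(U,\Phi)$ is centered Gaussian with covariance $\Sigma$ and $\sigma$ has the conditional law $p_i(\sigma|b^\circ+U+\Lambda^\circ\sigma)$. This law is normalized because $\Lambda^\circ$ is strictly lower triangular. Since $h_i=b^\circ+U+\Lambda^\circ\sigma$ holds exactly in the full system, $e_i$ is the same function of $(\sigma,U)$ in both descriptions. Differentiating $f_\sigma$, and allowing $g$ to be a vector, we obtain the two cavity identities
\begin{subequations}
\begin{align}
\av g&=\Es_ig+\cO(N^{-1}),\label{ida}\\
\av{\tilde Xg^\top}&=\cav{\tilde Xu^\top}\Es_i[\nabla_Ug^\top+e_ig^\top]
+\cav{\tilde X\phi^\top}\Es_i[\nabla_\Phi g^\top+\sigma g^\top]+\cO(N^{-1/2}).\label{idb}
\end{align}
\end{subequations}

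One consequence is that removing a spin hardly changes the traces:
\begin{equation}\label{trace}
\tr C=\tr C^\circ+\cO(1),\qquad\tr G=\tr G^\circ+\cO(1).
\end{equation}
Indeed, let $a$ be independent of $x,z$, with $|a|\le K\sqrt N$. Equation~(\ref{idb}) with $g=1$ gives $a\cdot\av{\tilde X}=\cO(1)$, because $a^\top\cav{\tilde X\phi^\top}$ is Gaussian with bounded variance. Apply this to $X_k=s_k(t)s_k(\tau)$ and $X_k=s_k(t)e_k^\circ(\tau)$ with $a_k=1$, and to $X=s(t)$ with $a=m^\circ(\tau)$. With Eq.~(\ref{shift}), this proves the claim for $C$. For $G$ we also need
\begin{equation}\label{eshift}
|e_k(\tau)-e_k^\circ(\tau)+z_kv_k^\circ(\tau)\sigma(\tau)|\le Kz_k^2 .
\end{equation}
The extra term $\sum_kz_ks_k(t)v_k^\circ(\tau)$ is Gaussian with bounded variance for each trajectory. As $L_\sigma\le e^{\sigma\cdot\phi}$, it contributes $\cO(1)$.

\section{Prediction of correlations with full memory}
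\label{sec_corr}

Consider a single spin with law $p_i(\sigma|b+U+\Lambda\sigma)$, where $U$ is centered Gaussian with covariance $V$ and $\Lambda$ is strictly lower triangular. Denote its mean, covariance and response by
\begin{equation}
\Psi_i(b,V,\Lambda)=(m,c,\chi),\qquad\chi=\partial m/\partial b .
\end{equation}
The derivatives of $p_i$ with respect to the field are bounded, and a derivative with respect to $V$ acts as half a second derivative with respect to $b$. Hence $\Psi_i$ and its first two derivatives are bounded by $K$, even for singular $V$. The entries of $\Psi_i$ with times up to $t+1$ depend only on the entries of $(b,V,\Lambda)$ with times up to $t$.

We now attach the index $i$ to the cavity parameters. Equation~(\ref{ida}) with $g=\sigma$, $\sigma\sigma^\top$, $\sigma e_i^\top$ and $U$ gives
\begin{equation}\label{true}
\begin{split}
(m_i,C_{ii},G_{ii})&=\Psi_i(b_i^\circ,V_i^\circ,\Lambda_i^\circ)+\cO(N^{-1}),\\
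b_i^\circ&=\theta_i+\sum_kJ_{ik}m_k-\Lambda_i^\circ m_i+\cO(N^{-1}).
\end{split}
\end{equation}
This suggests the closed equations
\begin{equation}\label{rec}
\begin{gathered}
(\hat m_i,\hat c_i,\hat\chi_i)=\Psi_i(b_i,V_i,\Lambda_i),\qquad b_i=\theta_i+\sum_kJ_{ik}\hat m_k-\Lambda_i\hat m_i,\\
V_i=\frac1N\sum_k\hat c_k+\delta V_i,\qquad\Lambda_i=\frac\eta N\sum_k\hat\chi_k+\delta\Lambda_i ,
\end{gathered}
\end{equation}
which are solved explicitly, one time step after another. The given offsets $\delta V_i$ and $\delta\Lambda_i$ will be needed in Sec.~\ref{sec_imp}. Without them, Eqs.~(\ref{rec}) are the extended Plefka equations~\cite{BBOR} with $J_{ik}^2$ and $J_{ik}J_{ki}$ replaced by their means.

Suppose that, for some $\epsilon\ge1/N$ and all $i$,
\begin{equation}\label{hyp}
V_i^\circ=\frac1N\tr C+\delta V_i+\cO(\epsilon),\qquad\Lambda_i^\circ=\frac\eta N\tr G+\delta\Lambda_i+\cO(\epsilon).
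\end{equation}
Let $\mathcal E_t$ be the root mean square over sites of $(\hat m_i,\hat c_i,\hat\chi_i)-(m_i,C_{ii},G_{ii})$, restricted to times up to $t$. On $\cG$, both $\|J\|$ and $\Lambda_i^\circ$ are bounded. The corresponding root mean square of $(b_i,V_i,\Lambda_i)-(b_i^\circ,V_i^\circ,\Lambda_i^\circ)$ is therefore at most $K\mathcal E_t+\cO(\epsilon)$. Equations~(\ref{true}) and the properties of $\Psi_i$ then give $\mathcal E_{t+1}\le K\mathcal E_t+\cO(\epsilon)$. Since $\mathcal E_0=0$,
\begin{equation}\label{stab}
\mathcal E_T=\cO(\epsilon),
\end{equation}
and the parameters obey the same bound. In the rest of this section the offsets are zero. Then Eq.~(\ref{hyp}) holds with $\epsilon=N^{-1/2}$, by Eqs.~(\ref{quad}) and (\ref{trace}).

We turn to pairs of spins. Fix $i$, let $c$ and $\chi$ belong to the process $\Es_i$, and put $Z=c-\chi V_i^\circ\chi^\top$. Differentiating the normalization of $p_i$ gives $\Es_i[e_i|U,\Phi]=0$ and $\Es_i[\nabla_Ue_i^\top+e_ie_i^\top]=0$. The definition of $\chi$ and Gaussian integration by parts give
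\begin{equation}
\Es_i\sigma e_i^\top=\chi,\qquad\Es_i\sigma U^\top=\chi V_i^\circ,\qquad\Es_i\sigma\Phi^\top=\chi\Lambda_i^\circ .
\end{equation}
We apply Eq.~(\ref{idb}) to $X=s(t)$ and $g-\Es_ig$. By Eqs.~(\ref{shift}) and (\ref{ida}), the left side is then the covariance of $X$ and $g$ in the full system, up to $\cO(N^{-1})$. We choose $g=e_i$, $g=\Phi$ and $g=\sigma-\chi U$, the last being the analogue of the residual in Refs.~\cite{SH,Clark}. In all three cases the first bracket in Eq.~(\ref{idb}) vanishes. With $Y_l=\cav{\tilde s_l\phi^\top}$ we obtain
\begin{equation}\label{three}
\Cov(s_l,e_i)\simeq Y_l\chi,\quad\Cov(s_l,\Phi)\simeq Y_l(I+\chi\Lambda_i^\circ),\quad\Cov(s_l,\sigma-\chi U)\simeq Y_lZ ,
\end{equation}
where $\simeq$ means that the difference, as a vector in $l\ne i$, is $\cO(N^{-1/2})$.

By Eq.~(\ref{eshift}), $\sum_kJ_{ki}e_k(t)$ differs from $\Phi(t)$ by at most $|\sum_kz_k^2\tilde v_k^\circ(t)|+K\sum_k|z_k|^3$. The bounds used for $\rho$ show that the root mean square of this difference in the full system is $\cO(N^{-1/2})$. Equation~(\ref{ba}), applied to the full system, then gives $\Cov(s_l,\Phi)\simeq[GJ]_{li}$. Also, $U$ equals $\sum_kJ_{ik}s_k-\Lambda_i^\circ s_i$ up to a constant. Thus Eq.~(\ref{three}) becomes
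\begin{equation}\label{cols}
\begin{gathered}
G_{li}\simeq Y_l\chi,\qquad\delta_{li}I+[GJ]_{li}-G_{li}\Lambda_i^\circ\simeq Y_l,\\
C_{li}-\big([CJ^\top]_{li}-C_{li}\Lambda_i^{\circ\top}\big)\chi^\top\simeq Y_lZ .
\end{gathered}
\end{equation}
By Eq.~(\ref{ida}), these relations also hold for $l=i$ if we set $Y_i=I$.

Let $\hat\chi$, $\hat Z$ and $\Lambda$ be block diagonal, with blocks $\hat\chi_i$, $\hat c_i-\hat\chi_iV_i\hat\chi_i^\top$ and $\Lambda_i$. Put $M=J-\Lambda$, where $J$ acts as the identity in time. We eliminate $Y_l$ from Eq.~(\ref{cols}) and replace $\chi,Z,\Lambda_i^\circ$ by their predicted values. Each block column of $C$, $G$, $GJ$ and $CJ^\top$ has bounded norm on $\cG$, so Eq.~(\ref{stab}) controls this replacement. Summing the squared errors over $i$ gives
\begin{equation}
G=(I+GM)\hat\chi+\cO(1),\qquad C(I-\hat\chi M)^\top=(I+GM)\hat Z+\cO(1).
\end{equation}
The matrices $\hat\chi M$ and $M\hat\chi$ are strictly triangular in time. The inverses of $I-\hat\chi M$ and $I-M\hat\chi$ are therefore finite sums, of bounded norm on $\cG$. Define
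\begin{equation}\label{main}
R=\sum_{n=0}^T(\hat\chi M)^n,\qquad\hat G=R\hat\chi,\qquad\hat C=R\hat ZR^\top .
\end{equation}
The first relation gives $G=\hat G+\cO(1)$. Since $I+\hat GM=R$, the second gives $C=\hat C+\cO(1)$. We have proved our first result.

\emph{For all $\beta$, $T$, $\eta$, fields and initial magnetizations, Eqs.~(\ref{rec}) with zero offsets and Eq.~(\ref{main}) satisfy}
\begin{equation}\label{res1}
\E|m-\hat m|^2+\E|C-\hat C|^2+\E|G-\hat G|^2\le K .
\end{equation}
\emph{In particular, $\E\Delta_m^2\le K/N$ and $\E\Delta_C^2+\E\Delta_D^2\le K/N^2$.}

To compare with Refs.~\cite{MS,HK}, take $\eta\ne0$, $m_i(0)=0$ and $\theta_i(0)=\theta_i(1)=0$. With $Dy$ the standard Gaussian measure, define
\begin{equation}
F(b)=\int Dy\tanh\beta(b+y),\qquad A=F'(0),\qquad\gamma=\eta A .
\end{equation}
Up to time $2$, the recursion gives $\hat m=0$, $\hat\chi(1,0)=A$, $\hat\chi(2,1)=F'(\gamma)$, $\hat c(2,0)=F(\gamma)$ and $\hat\chi(2,0)=\hat c(1,0)=\hat c(2,1)=0$. Equation~(\ref{main}) reads
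\begin{equation}\label{example}
\hat C(1,1)=A^2JJ^\top+(1-A^2)I,\quad
\hat D(1)=F'(\gamma)J\hat C(1,1)+A[F(\gamma)-\gamma F'(\gamma)]J^\top .
\end{equation}
The last coefficient is nonzero, since $F$ is odd and strictly concave on the positive axis.

Those references use $D=\mathbf AJC$ with a diagonal matrix $\mathbf A$, and no choice of $\mathbf A$ can absorb the term in $J^\top$. A diagonal entry of a fixed product of factors $J$ and $J^\top$ converges in probability to its sum over noncrossing Wick pairings~\cite{AGZ}. Hence the $i$th rows of $J^\top$ and $J\hat C(1,1)$ have limiting squared lengths $1$ and $1+A^4+\eta^2(2A^2+A^4)$, and scalar product $\eta(1+A^2)$. Their Gram determinant tends to $1-\eta^2+A^4>0$. By Eq.~(\ref{res1}), every formula $D=\mathbf AJC$ therefore has $\Delta_D$ at least of order $N^{-1/2}$, even when the exact $C$ is supplied. This is as large as the correlations themselves.

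For the magnetization, add a field $\theta_i(2)=\vartheta>0$ and put $\gamma'=\eta F'(\gamma)$. The effective field at time $2$ is $\vartheta+U(2)+\gamma'\sigma(1)$. The one-step memory recursion of Ref.~\cite{HK} produces the same expression but treats $U(2)$ and $\sigma(1)$ as independent. In fact $U(2)$ has covariance $F(\gamma)$ with the field $U(0)$ that drives $\sigma(1)$. The conditional mean $\bar\sigma(y)$ of $\sigma(1)$ given $U(2)=y$ is thus odd and has the sign of $\eta y$. The omitted contribution to $m_i(3)$ is
\begin{equation}
\int_0^\infty Dy\,\bar\sigma(y)[\Gamma(\vartheta+y)-\Gamma(\vartheta-y)],\qquad
\Gamma(y)=\frac{\sinh2\beta\gamma'}{\cosh2\beta y+\cosh2\beta\gamma'} .
\end{equation}
The integrand is strictly negative. The error of that recursion therefore stays of order one as $N\to\infty$.

\section{Mean-field theory with finite-size corrections}
\label{sec_imp}

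Equations~(\ref{true}) are already accurate to order $1/N$. Accuracy was lost only when $V_i^\circ$ and $\Lambda_i^\circ$ were replaced by site averages. According to Eq.~(\ref{Sigma}), their fluctuations are quadratic forms of cavity correlations and responses, which we can now predict. Related ideas are the use of the full correlation matrix in the adaptive TAP approach~\cite{OW} and in the first scheme of Ref.~\cite{HK}, and the use of approximate cavity correlations to correct the Bethe approximation~\cite{MR}.

Let $\hat C^{(i)}$ and $\hat G^{(i)}$ be the predictions of Sec.~\ref{sec_corr} for the system without spin $i$, with the normalization $1/N$ unchanged. We choose
\begin{equation}\label{offset}
\delta V_i=\sum_{k,l\ne i}J_{ik}\hat C^{(i)}_{kl}J_{il}-\frac1N\tr\hat C,\qquad
\delta\Lambda_i=\sum_{k,l\ne i}J_{ik}\hat G^{(i)}_{kl}J_{li}-\frac\eta N\tr\hat G ,
\end{equation}
and show that Eq.~(\ref{hyp}) then holds with $\epsilon=1/N$.

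For a block matrix $Q$ independent of $x,z$, the forms $\sum x_kQ_{kl}x_l$ and $\sum x_kQ_{kl}z_l$ have means $\tr Q/N$ and $\eta\tr Q/N$, and variances at most $K|Q|^2/N^2$. We take $Q=C^\circ-\hat C^{(i)}$ and $Q=G^\circ-\hat G^{(i)}$. Equation~(\ref{res1}) for the cavity system gives $\E|Q|^2\le K$. With Eq.~(\ref{trace}), we obtain
\begin{equation}\label{almost}
\begin{split}
V_i^\circ&=\frac1N\tr C+\delta V_i+\frac1N(\tr\hat C-\tr\hat C^{(i)})+\cO(N^{-1}),\\
\Lambda_i^\circ&=\frac\eta N\tr G+\delta\Lambda_i+\frac\eta N(\tr\hat G-\tr\hat G^{(i)})+\cO(N^{-1}).
\end{split}
\end{equation}
It remains to show that the two differences of traces are $\cO(1)$.

Compare the recursion (\ref{rec}), at zero offsets, with and without spin $i$. On the sites $k\ne i$ it is a finite composition of two kinds of maps. The first are linear maps of bounded norm that are independent of $x,z$, namely the cavity coupling matrix and the site average. The second act on each site separately and have bounded first and second derivatives. Spin $i$ enters only as a source, which adds $z_k\hat m_i$ to $b_k$ and terms at most $K/N$ to $V_k$ and $\Lambda_k$. We claim that the resulting change $\delta$ of any variable, regarded as a vector in $k$, satisfies $|\delta|\le K$ on $\cG$ and
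\begin{equation}\label{lin}
\delta=\ell+\cO(N^{-1/2}),\qquad\ell=\sum_\tau\hat m_i(\tau)P_\tau z ,
\end{equation}
with matrices $P_\tau$ that are independent of $x,z$ and obey $\|P_\tau\|\le K$.

The sources have this form, and the linear maps preserve it. Under a single-site map, the new change at site $k$ differs from the derivative at the cavity values, applied to $\ell_k$, by at most
\begin{equation}
K\min(|\delta_k|,|\delta_k|^2)+K|\delta_k-\ell_k|\le K'(|\ell_k|^2+|\delta_k-\ell_k|).
\end{equation}
Each $(P_\tau z)_k$ is Gaussian with variance at most $K/N$, and $|\hat m_i(\tau)|\le1$. Hence $\E'\sum_k|\ell_k|^4\le K/N$, and Eq.~(\ref{lin}) follows by induction. The bound $|\delta|\le K$ holds because all the maps are Lipschitz.

Now consider the traces. Setting row and column $i$ of $J$ to zero in Eq.~(\ref{main}), at fixed $\hat\chi,\hat Z,\Lambda$, is a perturbation of bounded rank and norm. It changes the traces by at most $K$, and so does discarding the block of site $i$. What is left is the trace of a fixed polynomial in the cavity couplings, $\hat\chi$, $\hat Z$, $\Lambda$ and their transposes. We expand it about the cavity values. Terms with two or more changed factors are at most $K|\delta|^2\le K$. The linear terms have the form $a\cdot\delta$, where $a$ has bounded entries and is independent of $x,z$. They are $\cO(1)$ by Eq.~(\ref{lin}), since $a\cdot P_\tau z$ has bounded variance. Thus Eq.~(\ref{almost}) reduces to Eq.~(\ref{hyp}) with $\epsilon=1/N$.

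The complete procedure is the following.
\begin{itemize}
\item Solve Eqs.~(\ref{rec}) with zero offsets, and form $\hat C$ and $\hat G$ by Eq.~(\ref{main}).
\item For each $i$, solve the same equations without spin $i$, and evaluate Eq.~(\ref{offset}).
\item Solve Eqs.~(\ref{rec}) once more with these offsets, and call the result $(m_i^*,c_i^*,\chi_i^*)$.
\end{itemize}
If the part of $V_i$ needed at some step is not positive semidefinite, we use the nearest positive semidefinite matrix in Frobenius norm. This can only bring it closer to the corresponding part of $V_i^\circ$. Equation~(\ref{stab}) now yields our second result.

\emph{For all $\beta$, $T$, $\eta$, fields and initial magnetizations,}
\begin{equation}\label{res2}
\frac1N\sum_i\E\Big[|m_i-m_i^*|^2+|C_{ii}-c_i^*|^2+|G_{ii}-\chi_i^*|^2\Big]\le\frac K{N^2}.
\end{equation}
\emph{With the predictions $m^*$ and $\hat C$, therefore, $\E[\Delta_m^2+\Delta_C^2+\Delta_D^2]\le K/N^2$.}

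This accuracy cannot be reached with the site-dependent kernels $V_i=\sum_kJ_{ik}^2\hat c_k$ and $\Lambda_i=\sum_kJ_{ik}J_{ki}\hat\chi_k$ of the extended Plefka expansion~\cite{BBOR}, whose stationary form is also used in Ref.~\cite{WM}. Take any $\eta$, with $m_i(0)=\theta_i(0)=0$ and $\theta_i(1)=\vartheta$. By Eq.~(\ref{true}), $m_i(2)=\mu(V_i^\circ(1,1),\Lambda_i^\circ(1,0))+\cO(N^{-1})$, where
\begin{equation}
\mu(V,\Lambda)=\frac12\sum_\pm\int Dy\tanh\beta(\vartheta\pm\Lambda+\sqrt V\,y).
\end{equation}
The kernels above give the second argument correctly up to $\cO(N^{-1})$. Indeed, $G^\circ(1,0)$ is diagonal, and replacing the independent initial spins one at a time by Gaussian variables shows that $|G_{kk}^\circ(1,0)-\hat\chi_k(1,0)|\le K(z_k^2+\sum_lJ_{kl}^4)$. In the first argument they omit $q_i=\sum_{k\ne l}x_kC_{kl}^\circ(1,1)x_l$. Equations~(\ref{res1}) and (\ref{example}) give $N\E q_i^2\to2A^4$. The error of the extended Plefka expansion at time $2$ therefore satisfies
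\begin{equation}
\lim_{N\to\infty}N\,\E\Delta_m^2=2A^4[\partial_V\mu(1,\eta A)]^2 .
\end{equation}
Here $\partial_V\mu=\frac12\partial_\vartheta^2\mu$ is analytic in $\vartheta$ and not identically zero. The limit is thus positive except at isolated values of $\vartheta$, whereas Eq.~(\ref{res2}) gives $N\E\Delta_m^2\le K/N$ for the present scheme.

\section{Summary}

We have constructed two schemes for a single instance of the kinetic Ising model and bounded their errors for all temperatures, asymmetries and driving fields. The first gives every two-time correlation and response through Eq.~(\ref{main}). The second uses these predictions to correct the noise and the memory kernel of each spin. Together they bring all three error measures of Ref.~\cite{HK} down to $O(1/N)$.

The closest earlier results are the extended Plefka equations~\cite{BBOR}, which contain the leading-order single-spin process, and the work of Wakhloo and Mizera~\cite{WM}, which contains the stationary counterpart of Eq.~(\ref{main}). What is added here is the nonstationary correlation formula, the correction (\ref{offset}), and the proofs of Eqs.~(\ref{res1}) and (\ref{res2}). Rigorous Gaussian limits for cavity fields~\cite{Tal} and resolvent approximations of the covariance~\cite{SKcov} have precedents in equilibrium at high temperature. In the dynamics, the variance bound (\ref{poinc}) makes a temperature restriction unnecessary.

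If an evaluation of $\Psi_i$ is counted as one operation, $\hat m$ costs of order $N^2$ operations at fixed $T$, and $\hat C$ and $\hat G$ cost of order $N^3$. The second scheme also costs of order $N^3$, because the quadratic forms in Eq.~(\ref{offset}) need only matrix-vector products. Direct simulation requires of order $N^2$ trajectories, and hence $N^4$ operations, for the same accuracy.

The results concern Gaussian couplings, a factorized initial state and a fixed time horizon. The constants grow with $T$ and $\beta$, and evaluating $\Psi_i$ by quadrature has a cost exponential in $T$. We make no claim about times that grow with $N$, and the schemes have not been tested numerically. Bounds uniform in time, and the inversion of Eq.~(\ref{main}) to infer couplings from nonstationary data, remain open.

\end{document}
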